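\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{cond}{Condition}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{ex}{Example}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\law}{\mathcal{L}}
\newcommand{\EV}{\mathrm{E}}
\renewcommand{\Pr}{\mathrm{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Fb}{\bar F}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\1}{\mathbf{1}}

\title{The exact condition for a stable Markov tail chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

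\begin{document}
\maketitle

\begin{abstract}
The spectral process of a stationary, regularly varying Markov chain in $\RR^d$ is known to be a back-and-forth tail chain if the rescaled transition kernel converges and small states cannot produce large ones too easily. We replace these assumptions by a condition on the law of two consecutive observations and prove that it is exact. The condition holds if and only if the limit theorem is true for the chain and for all its asymptotically negligible perturbations, and also if and only if all these chains have a tail process at all. It may hold although neither the forward nor the backward kernel converges, and it cannot be read off from the weak asymptotics of these kernels. We also show that whenever consecutive pairs are regularly varying, the limit theorem is true after a suitable negligible perturbation, with no further assumption.
\end{abstract}

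\section{Introduction}

Let $\{X_t:t\in\ZZ\}$ be a stationary Markov chain in $\RR^d$, given for instance by
\begin{equation}\label{E:rec}
X_t=\Phi(X_{t-1},\eps_t)
\end{equation}
with independent and identically distributed innovations $\eps_t$. We say that it has the \emph{tail chain property} if, for all integers $s,t\ge0$, as $x\to\infty$,
\begin{equation}\label{E:TC}
\law\bigl(X_{-s}/x,\dots,X_t/x \bigm| \norm{X_0}>x\bigr)\Rightarrow\law(YM_{-s},\dots,YM_t).
\end{equation}
Here $\Pr(Y>y)=y^{-\alpha}$ for $y\ge1$ and some $\alpha>0$, and $\{M_t\}$ is a back-and-forth tail chain independent of $Y$; the definition is recalled in Section~\ref{S:onestep}. The case $(s,t)=(0,1)$ of \eqref{E:TC} already fixes the law of $\{M_t\}$. We ask what has to be added to this case in order to obtain all the others.

Tail chains go back to \citet{Smith} and \citet{Perfekt94,Perfekt97}. The statement \eqref{E:TC} is due to \citet[Theorem~2.1 and Corollary~5.1]{JS}. They assume that $X_0$ is regularly varying and that, for every $e$,
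\begin{equation}\label{E:JS1}
x^{-1}\Phi(xs(x),e)\to\phi(s,e)\qquad\text{whenever $s(x)\to s$ in the unit sphere.}
\end{equation}
If $\Pr(\phi(s,\eps_1)=0)>0$ for some $s$, they also require
\begin{equation}\label{E:JS2}
\sup_{\norm y\le x}\norm{\Phi(y,\eps_1)}=O(x)\qquad\text{almost surely.}
\end{equation}
Pointwise convergence of the kernel is likewise the basic assumption of \citet{RZ}, of \citet{PSTB}, who allow other normalizations, and of \citet{Segers20}, who treats trees. \citet{SS} compute the tail dependence function of a Markov product of copulas under Sobolev-type convergence of partial derivatives, which is an integrated form of kernel convergence.

These are sufficient conditions. Some condition is needed, because conditional independence is not preserved by weak limits, although it is preserved in finer topologies \citep{BG,Lauritzen}. In our setting the obstacle is that the fine structure of $X_t$, such as its fractional part, disappears on division by $x$. One transition may \emph{write} information about the past into this fine structure, further transitions may \emph{carry} it along, and a last one may \emph{read} it. Kernel convergence excludes all reading. We show that only the three actions in succession have to be excluded.

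To state in what sense this is exact, call a perturbation of the chain \emph{negligible} if, before each transition, it displaces the state in a way that preserves the stationary law and is invisible on the scale of the extremes (Definition~\ref{D:pert}). Bounded displacements are an example, and so is no displacement. Our main result, Corollary~\ref{C:main}, is that if \eqref{E:TC} holds for $(s,t)=(0,1)$, then the following are equivalent:
\begin{enumerate}[(a)]
\item the law of $(X_0,X_1)$ satisfies Condition~\ref{C:ripple};
\item every negligible perturbation has the tail chain property;
\item every negligible perturbation has a tail process.
\end{enumerate}
The implication from (a) to (b) contains the theorem of Janssen and Segers for stationary chains (Remark~\ref{R:JS}). By the implication from (c) to (b), a tail process whose existence is stable must be a back-and-forth tail chain. Our second result, Theorem~\ref{T:free}, needs only the case $(0,1)$ of \eqref{E:TC}: \emph{some} negligible perturbation always has the tail chain property.

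We consider stationary chains only. For a reversible chain, (a) is necessary for the tail chain property of the chain itself (Corollary~\ref{C:rev}). For a non-reversible chain it is not, since the property can hold by a coincidence that a bounded displacement destroys. Nor can the property be decided from the tail limit of a block of any fixed length. Both facts are shown in Example~\ref{Ex:lag}.

Several ideas are borrowed. Testing a weak limit against oscillating sequences is standard in compensated compactness \citep{Tartar}. The two one-sided criteria in Proposition~\ref{P:check}(a) and the argument for reversible chains are asymptotic versions of results on functions of Markov chains by \citet{BR} and \citet{RP}. Resampling within small cells is the checkerboard approximation of copula theory \citep{LMT}.

Section~\ref{S:onestep} introduces the limit objects and the perturbations, and Section~\ref{S:ripples} the new condition. Sufficiency is proved in Section~\ref{S:suff} and necessity in Section~\ref{S:nec}. Section~\ref{S:free} contains the result without a kernel condition, and Section~\ref{S:ex} contains examples.

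We end with notation. Put $\OO=\RR^d\setminus\{0\}$. Functions in $C_c(\OO)$, the continuous functions with compact support in $\OO$, are set to zero at the origin, and $f_x=f(\cdot/x)$. The law of $X_0$ is $F$, and $\Fb(x)=\Pr(\norm{X_0}>x)>0$. The forward and backward kernels are $K_\pm(y,\cdot)=\law(X_{\pm1}\mid X_0=y)$. We write
\[
\EV_x[\,\cdot\,]=\EV[\,\cdot\,]/\Fb(x),\qquad \Pr_x(\,\cdot\,)=\Pr(\,\cdot\,)/\Fb(x),
\]
shortened to $\EV_j$ and $\Pr_j$ when $x=x_j$. The \emph{rescaled law} of a random vector $Z$ is $\Pr_x(Z/x\in\cdot)$. Convergence of rescaled laws is tested on bounded continuous functions that vanish near the origin \citep{HL}. If $\Fb$ is regularly varying and $Z$ consists of finitely many blocks with law $F$, then every sequence $x_j\to\infty$ has a subsequence along which the rescaled law of $Z$ converges.

\section{The one-step limit}\label{S:onestep}

The following assumption is the case $(s,t)=(0,1)$ of \eqref{E:TC}. It is in force throughout.

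\begin{cond}\label{C:pair}
As $x\to\infty$, $\law(X_0/x,X_1/x\mid\norm{X_0}>x)\Rightarrow\law(YM_0,YM_1)$, where $\norm{M_0}=1$ and $Y$ is Pareto with index $\alpha>0$ and independent of $(M_0,M_1)$.
\end{cond}

Then $\Fb$ is regularly varying with index $-\alpha$, and the rescaled law of $X_0$ converges to the measure $\mu=\int_0^\infty\Pr(rM_0\in\cdot)\,\alpha r^{-\alpha-1}\dd r$ on $\OO$. The rescaled law of $(X_0,X_1)$ also converges, to a measure $\lambda$. Indeed, every limit point equals $\int_0^\infty\Pr((rM_0,rM_1)\in\cdot)\,\alpha r^{-\alpha-1}\dd r$ on $\OO\times\RR^d$. It is then determined on $\{0\}\times\OO$ because its second marginal on $\OO$ is $\mu$.

Let $(M_0,M_{-1})$ have the law of $(z,y)/\norm z$ under the restriction of $\lambda(\dd y,\dd z)$ to $\{\norm z>1\}$. Integrating over $r$ gives, for $h\ge0$,
\[
\EV[h(M_0,M_{-1});M_{-1}\ne0]=\EV\bigl[h(M_1/\norm{M_1},M_0/\norm{M_1})\norm{M_1}^\alpha;M_1\neq0\bigr],
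\]
which is the adjoint relation of \citet{JS}. Define $\kappa_\pm(0,\cdot)=\delta_0$ and
\[
\kappa_\pm(y,\cdot)=\law\bigl(\norm yM_{\pm1}\bigm|M_0=y/\norm y\bigr),\qquad y\in\OO.
\]
The \emph{back-and-forth tail chain} $\{M_t:t\in\ZZ\}$ runs from $M_0$ forwards with kernel $\kappa_+$ and, conditionally independently, backwards with kernel $\kappa_-$. Since $\lambda$ is homogeneous of order $-\alpha$,
\begin{equation}\label{E:dual}
\lambda(\dd y,\dd z)=
\begin{cases}
\mu(\dd y)\,\kappa_+(y,\dd z)&\text{on }\OO\times\RR^d,\\
\mu(\dd z)\,\kappa_-(z,\dd y)&\text{on }\RR^d\times\OO.
\end{cases}
\end{equation}
In particular, $\mu\kappa_\pm\le\mu$ on $\OO$. For $0\le s\le n$, define a measure on $\{y_s\ne0\}\subset(\RR^d)^{n+1}$ by
\[
\gamma_{n,s}(\dd y_0,\dots,\dd y_n)=\mu(\dd y_s)\prod_{t=s}^{n-1}\kappa_+(y_t,\dd y_{t+1})\prod_{t=1}^{s}\kappa_-(y_t,\dd y_{t-1}).
\]
Its restriction to $\{\norm{y_s}>1\}$ is the law of $(YM_{-s},\dots,YM_{n-s})$. By \eqref{E:dual}, its restriction to $\OO^{n+1}$ does not depend on $s$. We denote the latter restriction by $\gamma_n$.

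\begin{defn}\label{D:pert}
A Markov kernel $S$ on $\RR^d$ is \emph{negligible} if $FS=F$ and if a pair $(U,V)$ with law $F(\dd u)S(u,\dd v)$ satisfies
\[
\Pr(\norm{U-V}>x)=o(\Fb(x)),\qquad x\to\infty.
\]
The stationary chain $X^S$ with marginal law $F$ and kernel $SK_+$ is then a \emph{negligible perturbation} of $X$.
\end{defn}

By regular variation, the displayed bound holds if for every $\eps>0$ there is a constant $c_\eps$ with
\begin{equation}\label{E:small}
\norm{U-V}\le\eps\norm U+c_\eps.
\end{equation}
We write $U_t=X_t^S$ and realize this chain within a Markov sequence $\dots,U_0,V_0,U_1,V_1,\dots$ that uses the kernels $S$ and $K_+$ in turn. Each pair $(V_t,U_{t+1})$ has the law of $(X_0,X_1)$. Since $\Pr_x(\norm{U_t-V_t}>\eps x)\to0$ for every $\eps>0$, the variables $U_t$ and $V_t$ are interchangeable in limits of rescaled laws. In particular, $X^S$ satisfies Condition~\ref{C:pair} with the same limit as $X$.

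\section{Ripples}\label{S:ripples}

Fix a sequence $x_j\to\infty$. In this section, $g=(g_j)$ and $h=(h_j)$ are uniformly bounded sequences of Borel functions on $\RR^d$, and $1$ is the constant sequence.

\begin{defn}
The \emph{mean} $\bar h\in L^\infty(\mu)$ and the \emph{bracket} $[g,h]\in L^\infty(\OO^2,\lambda)$ are defined, when they exist, by
\begin{align*}
\EV_j[h_j(X_0)\,a(X_0/x_j)]&\to\int a\,\bar h\,\dd\mu, && a\in C_c(\OO),\\
\EV_j[g_j(X_0)\,h_j(X_1)\,a(X_0/x_j,X_1/x_j)]&\to\int a\,[g,h]\,\dd\lambda, && a\in C_c(\OO^2).
\end{align*}
We call $h$ a \emph{ripple} if its mean is zero. We call $h$ \emph{tame} if, for every compact $\Lambda\subset\OO$,
\[
\inf_{u\in C_c(\OO)}\ \limsup_{j\to\infty}\ \EV_j\bigl[\,|h_j(X_0)-u(X_0/x_j)|;\ X_0\in x_j\Lambda\bigr]=0.
\]
\end{defn}

The signed measures in the first two displays are dominated by multiples of rescaled laws. Hence means and brackets always exist along a subsequence, and $a$ may be replaced by the indicator of a relatively compact continuity set. A typical ripple is a centred function of the fractional part of $\norm{X_0}$. For ripples $\xi$ and $\eta$, the brackets $[1,\xi]$, $[\eta,\xi]$ and $[\eta,1]$ describe writing, carrying and reading, respectively.

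\begin{cond}\label{C:ripple}
For every sequence $x_j\to\infty$, the following two statements hold.
\begin{enumerate}[(i)]
\item For all $n\ge1$ and all ripples $\xi^1,\eta^1,\dots,\xi^n,\eta^n$ for which the brackets below exist,
\begin{equation}\label{E:product}
[1,\xi^1](y_0,y_1)\ \prod_{t=1}^{n-1}[\eta^t,\xi^{t+1}](y_t,y_{t+1})\ [\eta^n,1](y_n,y_{n+1})=0\qquad\gamma_{n+1}\text{-a.e.}
\end{equation}
\item If $\delta_j\to0$ and $A_j\subset\{\norm y\le\delta_jx_j\}$ are Borel sets with $F(A_j)=O(\Fb(x_j))$, then
\[
\min\bigl\{\Pr_j(X_0\in A_j,\norm{X_{-1}}>x_j),\ \Pr_j(X_0\in A_j,\norm{X_1}>x_j)\bigr\}\to0.
\]
\end{enumerate}
\end{cond}

Both parts involve only the law of two consecutive observations. Part (i) takes the place of \eqref{E:JS1}. Part (ii) takes the place of \eqref{E:JS2}: the chain may leave the extremes through a rare set of small states, or enter them through such a set, but not both.

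\begin{lem}\label{L:split}
To every sequence $h$ that has a mean one can associate a ripple $\tilde h$, with $\tilde1=0$, in such a way that
\begin{equation}\label{E:split}
[g,h](y,z)=\bar g(y)\bar h(z)+\bar g(y)\,[1,\tilde h](y,z)+[\tilde g,1](y,z)\,\bar h(z)+[\tilde g,\tilde h](y,z)
\end{equation}
along every subsequence for which the brackets on the right exist.
\end{lem}

\begin{proof}
Choose uniformly bounded continuous functions $u_k$ converging to $\bar h$ in $L^1_{\rm loc}(\mu)$, with $u_k=1$ if $h=1$. The shells $\Lambda_l=\{1/l\le\norm y\le l\}$ are $\mu$-continuity sets. So if $k(j)\to\infty$ slowly enough, then $h_j^\circ=u_{k(j)}(\cdot/x_j)$ satisfies, for all $k$ and $l$,
\[
\lim_{j\to\infty}\EV_j\bigl[\,|h^\circ_j(X_0)-u_k(X_0/x_j)|;\ X_0\in x_j\Lambda_l\bigr]=\int_{\Lambda_l}|\bar h-u_k|\,\dd\mu.
\]
The right-hand side tends to zero as $k\to\infty$. A mean or bracket involving $h^\circ$ may therefore be computed by substituting $u_k(\cdot/x_j)$ and then letting $k\to\infty$. It follows that $h^\circ$ has mean $\bar h$, that $[g,h^\circ]=[g,1]\,\bar h(z)$, and that $[h^\circ,g]=\bar h(y)\,[1,g]$, whenever the brackets on the right exist. Put $\tilde h=h-h^\circ$ and use bilinearity.
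\end{proof}

The next proposition gives the simplest ways to verify Condition~\ref{C:ripple}.

\begin{prop}\label{P:check}
\begin{enumerate}[(a)]
\item Suppose that, for each Lipschitz $f\in C_c(\OO)$, every sequence $x_j\to\infty$ has a subsequence along which $(K_+f_{x_j})$ is tame. Then Condition~\ref{C:ripple}(i) holds. The same is true with $K_-$ in place of $K_+$.
\item Condition~\ref{C:ripple}(ii) holds if $\Pr(M_1=0)=0$, or if $\EV\norm{M_1}^\alpha=1$, or if $K_+(y_j,\{\norm z>x_j\})\to0$ whenever $x_j\to\infty$ and $y_j/x_j\to0$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $\eta$ be a ripple for which $[\eta,1]$ exists, and let $a\in C_c(\OO)$. Then
\[
\int a(y)f(z)\,[\eta,1]\,\dd\lambda=\lim_{j\to\infty}\EV_j\bigl[\eta_j(X_0)\,a(X_0/x_j)\,K_+f_{x_j}(X_0)\bigr].
\]
Along a subsequence, tameness allows us to replace the last factor by $u(X_0/x_j)$, with $u\in C_c(\OO)$, at arbitrarily small cost. The limit is then zero. Hence $[\eta,1]=0$. With $K_-$ we obtain $[1,\xi]=0$ in the same way.

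(b) By the portmanteau theorem, the upper limits of the two terms in the minimum are at most $\lambda(\norm y\ge1,z=0)=\Pr(M_1=0)$ and $\lambda(y=0,\norm z\ge1)=1-\EV\norm{M_1}^\alpha$. The second term is also at most $\Pr_j(X_0\in A_j)\sup_{y\in A_j}K_+(y,\{\norm z>x_j\})$.
\end{proof}

\begin{rem}\label{R:JS}
The assumptions of \citet{JS} imply ours. Condition~\ref{C:pair} is the one-step case of their Theorem~2.1. By \eqref{E:JS1} and dominated convergence, $K_+f_x(xy(x))\to\EV f(\norm y\phi(y/\norm y,\eps_1))$ whenever $y(x)\to y\ne0$. Such convergence is locally uniform and has a continuous limit, so (a) applies. If \eqref{E:JS2} holds, then so does the third criterion in (b). Otherwise their assumptions give $\Pr(M_1=0)=0$.
\end{rem}

\section{Convergence to the back-and-forth tail chain}\label{S:suff}

\begin{thm}\label{T:suff}
If Conditions~\ref{C:pair} and~\ref{C:ripple} hold, then $X$ and all its negligible perturbations satisfy \eqref{E:TC} for all $s,t\ge0$, with the same back-and-forth tail chain.
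\end{thm}

\begin{proof}
Let $S$ be negligible, possibly the identity. Consider any sequence $x_j\to\infty$ along which, for every $n$, the rescaled law of $(U_0,\dots,U_n)$ converges to some measure $\nu_n$. Then $\nu_0=\mu$ and $\nu_1=\lambda$. By stationarity, the projection of $\nu_n$ on $k+1$ consecutive coordinates equals $\nu_k$ off the origin. It suffices to prove that
\begin{equation}\label{E:goal}
\nu_n=\gamma_{n,s}\quad\text{on }\{y_s\ne0\},\qquad 0\le s\le n,
\end{equation}
because \eqref{E:TC} then follows by restriction to the continuity set $\{\norm{y_s}>1\}$. We may pass to further subsequences.

\emph{Step 1: the limit does not return from the origin.} We claim that $\nu_n$ gives no mass to paths with $y_0\ne0$, $y_n\ne0$ and some $y_t=0$. Suppose otherwise. After passing to a block of consecutive coordinates, we find $n\ge2$ and $\eps,c>0$ with
\[
\nu_n(\norm{y_0}>\eps,\ y_1=\dots=y_{n-1}=0,\ \norm{y_n}>\eps)>2c.
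\]
By the portmanteau theorem and a diagonal argument, there are $\delta_j\to0$ such that the events
\[
B_j=\{\norm{V_0}>\eps x_j,\ \norm{U_1}\le\delta_jx_j,\ \norm{V_{n-1}}\le\delta_jx_j,\ \norm{U_n}>\eps x_j\}
\]
satisfy $\Pr_j(B_j)\ge2c$ for large $j$. Fix $0<\beta<c\eps^\alpha$. Let $A_j$ be the set of $y$ with $\norm y\le\delta_jx_j$ for which $K_\pm(y,\{\norm z>\eps x_j\})>\beta$ for at least one sign. By Markov's inequality, $F(A_j)\le2\Fb(\eps x_j)/\beta$. The Markov property, used forwards at $V_{n-1}$ and backwards at $U_1$, gives
\[
\Pr(B_j,V_{n-1}\notin A_j)\le\beta\Fb(\eps x_j),\qquad \Pr(B_j,U_1\notin A_j)\le\beta\Fb(\eps x_j).
\]
Hence $\Pr_j(X_0\in A_j,\norm{X_{\pm1}}>\eps x_j)\ge c$ for both signs and all large $j$. This contradicts Condition~\ref{C:ripple}(ii) for the sequence $\eps x_j$.

\emph{Step 2: three exceptional sets.} Let $\mathcal F$ be a countable subset of $C_c(\OO)$ whose tensor products determine Radon measures on each power of $\OO$. For $0\le i<n$ and $f_t\in\mathcal F$, put
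\begin{equation}\label{E:gh}
g_j(v)=\EV\Bigl[\prod_{t=0}^{i-1}f_t(U_t/x_j)\Bigm|V_i=v\Bigr],\qquad
h_j(u)=\EV\Bigl[\prod_{t=i+2}^{n}f_t(U_t/x_j)\Bigm|U_{i+1}=u\Bigr],
\end{equation}
with empty products equal to one. There are countably many such sequences. Their means exist and are determined by $\nu_i$ and $\nu_{n-i-1}$. Pass to a subsequence along which all brackets $[1,\tilde h]$, $[\tilde g,\tilde h]$ and $[\tilde g,1]$ exist. Let $W$, $H$ and $R$ be the subsets of $\OO^2$ on which at least one bracket of the first, second and third kind, respectively, is nonzero. Define
\[
D_-=\{z:\kappa_-(z,\{y:(y,z)\in W\})>0\},\qquad D_+=\{y:\kappa_+(y,\{z:(y,z)\in R\})>0\}.
\]
By \eqref{E:dual}, $W\subset\OO\times D_-$ and $R\subset D_+\times\OO$ up to $\lambda$-null sets.

Let $k\ge0$. By \eqref{E:product} and countability, $\gamma_{k+2}$ gives no mass to paths whose first edge is in $W$, whose next $k$ edges are in $H$, and whose last edge is in $R$. Integrating out the two end points gives
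\begin{equation}\label{E:null}
\gamma_k\bigl(y_0\in D_-,\ (y_t,y_{t+1})\in H\text{ for }0\le t<k,\ y_k\in D_+\bigr)=0.
\end{equation}

\emph{Step 3: $\nu_n=\gamma_n$ on $\OO^{n+1}$.} This is true for $n\le1$. Let $n\ge2$ and assume it for all smaller values. Define subsets of $\OO^{n+1}$ by
\begin{gather*}
G_0=\{y_1\notin D_-\},\qquad G_{n-1}=\{y_{n-1}\notin D_+\},\\
G_i=\{y_i\notin D_+,\ y_{i+1}\notin D_-,\ (y_i,y_{i+1})\notin H\},\qquad 0<i<n-1.
\end{gather*}
Fix $i$ and let $g,h$ be as in \eqref{E:gh}. Conditioning on $(V_i,U_{i+1})$ and passing to the limit, we obtain
\begin{equation}\label{E:edge}
\int a(y_i,y_{i+1})\prod_{t\ne i,i+1}f_t(y_t)\,\dd\nu_n=\int a\,[g,h]\,\dd\lambda
\end{equation}
for $a\in C_c(\OO^2)$, and hence for bounded Borel $a$ with compact support in $\OO^2$. Suppose that $a$ vanishes outside the set of pairs $(y_i,y_{i+1})$ that defines $G_i$. Then the last three terms of \eqref{E:split} do not contribute to the right-hand side; here we use $\tilde g=0$ if $i=0$ and $\tilde h=0$ if $i=n-1$. By the induction hypothesis,
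\[
\bar g=\kappa_-\bigl(f_{i-1}\,\kappa_-(f_{i-2}\cdots\kappa_-f_0)\bigr),\qquad
\bar h=\kappa_+\bigl(f_{i+2}\,\kappa_+(f_{i+3}\cdots\kappa_+f_n)\bigr).
\]
So the left-hand side of \eqref{E:edge} is unchanged if $\nu_n$ is replaced by $\gamma_n$. Thus $\nu_n=\gamma_n$ on $G_i$.

Now take a path in $\OO^{n+1}$ that lies in none of the sets $G_i$. It has $y_1\in D_-$ and $y_{n-1}\in D_+$. Let $l\ge1$ be the first index with $y_l\in D_+$, and let $k$ be the last index in $\{1,\dots,l\}$ with $y_k\in D_-$. For $k\le t<l$ we have $y_t\notin D_+$ and $y_{t+1}\notin D_-$. As the path is not in $G_t$, it follows that $(y_t,y_{t+1})\in H$. Therefore $(y_k,\dots,y_l)$ lies in a $\gamma_{l-k}$-null set of the form \eqref{E:null}. Since $l-k<n$, the induction hypothesis shows that the projections of both $\nu_n$ and $\gamma_n$ on these coordinates are bounded by $\gamma_{l-k}$ on $\OO^{l-k+1}$. The paths outside $\bigcup_iG_i$ are thus null for both measures, and the induction is complete.

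\emph{Step 4: paths with zeros.} We prove \eqref{E:goal} by induction on $n$, the case $n=0$ being clear. We work on $\{\norm{y_s}>\eps\}$, where both measures are finite. By Steps 1 and 3, and since the origin is absorbing for $\kappa_\pm$, they agree on $\{y_0\ne0,y_n\ne0\}$.

If $s<n$, they have the same image under deletion of the last coordinate, by the induction hypothesis. By subtraction they agree on $\{y_0\ne0,y_n=0\}$. So they agree on $\{y_0\ne0\}$, whether $s<n$ or $s=n$. If $s>0$, they also have the same image under deletion of the first coordinate. A second subtraction gives agreement on $\{y_0=0\}$.
\end{proof}

\section{Necessity}\label{S:nec}

Following \citet{BS}, we say that $X^S$ \emph{has a tail process} if $\law(U_0/x,\dots,U_t/x\mid\norm{U_0}>x)$ converges weakly for every $t\ge0$, whatever the limit. In that case
\begin{equation}\label{E:J}
\Pr_x(V_0\in xB_0,\ U_1\in xB_1,\dots,U_t\in xB_t)
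\end{equation}
converges whenever $B_0$ is a $\mu$-continuity set bounded away from the origin and each other $B_i$ is such a set or is $\RR^d$. To see this, use a threshold $\eps x$ with $\eps$ small, and note that the marginals of the limit measure are bounded by $\mu$ on $\OO$.

\begin{thm}\label{T:nec}
If Condition~\ref{C:pair} holds and Condition~\ref{C:ripple} fails, then some negligible perturbation of $X$ has no tail process.
\end{thm}

\begin{proof}
\emph{Failure of part (i).} Choose a sequence $x_j$ and ripples that violate \eqref{E:product}, with $n$ as small as possible. We may assume that the ripples are bounded by $1/2$. Put $\eta^0=\xi^{n+1}=1$ and $b_t=[\eta^t,\xi^{t+1}]$ for $0\le t\le n$, and let $b=\prod_{t=0}^nb_t(y_t,y_{t+1})$.

We first show that $y_1,\dots,y_n$ are distinct almost everywhere on $\{b\ne0\}$. Suppose that $y_k=y_l$ on a subset of positive measure, where $1\le k<l\le n$. Let $\Gamma_-$ be the set of points $y_k$ from which the chain with kernel $\kappa_-$ has positive probability of staying in $\OO$ for $k$ steps with $b_0\cdots b_{k-1}\ne0$. Define $\Gamma_+$ likewise from $\kappa_+$ and $b_l\cdots b_n$. Almost everywhere on $\{b\ne0\}$ we have $y_k\in\Gamma_-$ and $y_l\in\Gamma_+$. Hence $\mu(\Gamma_-\cap\Gamma_+)>0$. The shorter product $b_0\cdots b_{k-1}b_l\cdots b_n$ then violates \eqref{E:product}, contrary to the choice of $n$.

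The nonzero signed measure $b\,\dd\gamma_{n+1}$ is thus concentrated on the open set where $y_1,\dots,y_n$ are distinct. So there are $\mu$-continuity sets $B_0,\dots,B_{n+1}$, relatively compact in $\OO$, such that $B_1,\dots,B_n$ are disjoint and
\[
I=\int_{B_0\times\dots\times B_{n+1}}b\,\dd\gamma_{n+1}\ne0.
\]
Put $B=B_1\cup\dots\cup B_n$. For $m\ge1$, partition each of $B_1,\dots,B_n$ into finitely many $\mu$-continuity sets of diameter at most $1/m$. Let $\mathcal Q_m$ consist of the pieces with positive $\mu$-measure.

Fix $m$ and $\theta\in[0,1]$, and let $j$ be large. For $Q\in\mathcal Q_m$ with $Q\subset B_t$, define
\begin{equation}\label{E:S}
S(u,\dd v)=\{1+\theta\,\hat\xi^t_j(u)\,\hat\eta^t_j(v)\}\,F(\dd v\mid x_jQ),\qquad u\in x_jQ.
\end{equation}
The hat means that the $F$-average over $x_jQ$ has been subtracted; we also set $\hat\eta^0_j=\hat\xi^{n+1}_j=1$. On the rest of $x_jB$ let $S(u,\cdot)=\delta_u$. This is a Markov kernel on $x_jB$ that preserves the restriction of $F$.

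Let $J_{m,j}(\theta)$ be the quantity \eqref{E:J} for $x=x_j$ and the sets $B_0,\dots,B_{n+1}$. It does not depend on how $S$ is extended beyond $x_jB$ as an $F$-preserving kernel. It is a polynomial in $\theta$ of degree at most $n$, and the coefficient of $\theta^n$ is
\[
\sum_{Q_1,\dots,Q_n}\frac{\prod_{t=0}^n\EV_j\bigl[\hat\eta^t_j(X_0)\,\hat\xi^{t+1}_j(X_1);\ X_0\in x_jQ_t,\ X_1\in x_jQ_{t+1}\bigr]}{\prod_{t=1}^n\Pr_j(X_0\in x_jQ_t)}.
\]
Here $Q_0=B_0$, $Q_{n+1}=B_{n+1}$, and $Q_t$ runs through the members of $\mathcal Q_m$ contained in $B_t$. The averages of a ripple over $x_jQ$ tend to zero. So, as $j\to\infty$, the coefficient converges to
\[
I_m=\sum_{Q_1,\dots,Q_n}\frac{\prod_{t=0}^n\int_{Q_t\times Q_{t+1}}b_t\,\dd\lambda}{\prod_{t=1}^n\mu(Q_t)}
=\int_{B_0}T_0\Pi_{m,1}T_1\cdots\Pi_{m,n}T_n\1_{B_{n+1}}\,\dd\mu.
\]
In the last expression $T_tf(y)=\int_\OO b_t(y,z)f(z)\,\kappa_+(y,\dd z)$, while $\Pi_{m,t}f$ is the $\mu$-average of $f$ on each $Q\in\mathcal Q_m$ with $Q\subset B_t$ and is zero elsewhere. All these operators are contractions of $L^1(\mu)$. As $m\to\infty$, $\Pi_{m,t}f\to\1_{B_t}f$ in $L^1(\mu)$, first for $f\in C_c(\OO)$ and then for all $f$ by density. Hence $I_m\to I$.

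For every large $m$, choose $j(m)$ so large that the coefficient of $\theta^n$ in $J_m=J_{m,j(m)}$ is at least $|I|/2$ in absolute value, that $j(m)$ increases, and that the sets $x_{j(m)}B$ are disjoint. Taking the $n$th difference with step $1/n$ shows that
\[
\max_{[0,1]}J_m-\min_{[0,1]}J_m\ge c:=n!\,(2n)^{-n}|I|.
\]
We can therefore choose $\theta_m$ recursively with $|J_m(\theta_m)-J_{m-1}(\theta_{m-1})|\ge c/2$. Define $S$ on $x_{j(m)}B$ as above, with $\theta=\theta_m$, and let it be the identity outside these sets. On $x_{j(m)}B$ the displacement is $O(\norm u/m)$, so \eqref{E:small} holds and $S$ is negligible. But \eqref{E:J} does not converge.

\emph{Failure of part (ii).} Write $a_j=\Fb(x_j)$ and $p_j^\pm(y)=K_\pm(y,\{\norm z>x_j\})$. There are constants $c,C>0$ such that, along a subsequence, $F(A_j)\le Ca_j$ and $\int_{A_j}p_j^\pm\,\dd F\ge2ca_j$. Thin the sequence so that
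\[
\sum_{i>j}a_i\le a_j\min(c/C,1/j),\qquad c\sum_{j\ge1}a_j\le1/2,
\]
and remove from $A_j$ all $A_i$ with $i>j$. The sets $A_j$ are now disjoint, and $\int_{A_j}p_j^\pm\,\dd F\ge ca_j$.

Let $\sigma_j=F(\cdot\mid A_j)$, and let $\sigma_0$ be $F$ conditioned on a centred ball of mass at least $1/2$. After enlarging $\delta_j$, we may assume that the radius of this ball is at most $\delta_jx_j$ for all $j$. Since $F(A_j)\ge ca_j$, the weights $m_j=ca_j/2$ satisfy $\sum_jm_j(\sigma_j+\sigma_0)\le F$. For each $j$, let $\tau_j$ be one of the two measures
\[
\sigma_j\otimes\sigma_j+\sigma_0\otimes\sigma_0,\qquad \sigma_j\otimes\sigma_0+\sigma_0\otimes\sigma_j.
\]
Let $\rho$ be the sum of $\sum_jm_j\tau_j$ and of the measure $F-\sum_jm_j(\sigma_j+\sigma_0)$ placed on the diagonal. Both marginals of $\rho$ equal $F$, so $\rho(\dd u,\dd v)=F(\dd u)S(u,\dd v)$ with $FS=F$.

The kernel $S$ is negligible. Indeed, let $k=k(x)$ be the first index with $\delta_kx_k>x$; if there is none, there is no displacement larger than $2x$. Then $k\to\infty$ as $x\to\infty$, and
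\[
\rho(\norm{u-v}>2x)\le2\sum_{j\ge k}m_j\le2ca_k\le2c\,\Fb(x/\delta_k)=o(\Fb(x)).
\]

Now consider
\[
J_j=\Pr_j(\norm{V_0}>x_j,\ \norm{U_2}>x_j)=a_j^{-1}\int p_j^-(u)\,p_j^+(v)\,\rho(\dd u,\dd v).
\]
Switching $\tau_j$ changes $J_j$ by $(c/2)\,(\sigma_j-\sigma_0)(p_j^-)\,(\sigma_j-\sigma_0)(p_j^+)$. This is bounded away from zero for large $j$, because $\sigma_j(p_j^\pm)\ge c/C$ and $\sigma_0(p_j^\pm)\le2a_j$. Let $J_j'$ be the value of $J_j$ when the first option is taken for all $i>j$. It depends only on $\tau_1,\dots,\tau_j$, and $J_j-J_j'=O(1/j)$. Choose the $\tau_j$ recursively so that $|J_j'-J_{j-1}'|$ is bounded away from zero for large $j$. Then $J_j$ does not converge.
\end{proof}

Theorems~\ref{T:suff} and~\ref{T:nec} together give the main result.

\begin{cor}\label{C:main}
For a stationary Markov chain in $\RR^d$ that satisfies Condition~\ref{C:pair}, the following are equivalent:
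\begin{enumerate}[(a)]
\item Condition~\ref{C:ripple} holds;
\item every negligible perturbation has the tail chain property;
\item every negligible perturbation has a tail process.
\end{enumerate}
\end{cor}

A product of two negligible kernels is negligible. The chains that satisfy Conditions~\ref{C:pair} and~\ref{C:ripple} therefore form the largest class that is closed under negligible perturbations and on which \eqref{E:TC} is valid. Under reversibility, perturbations need not be mentioned.

\begin{cor}\label{C:rev}
A reversible stationary Markov chain has the tail chain property if and only if it satisfies Conditions~\ref{C:pair} and~\ref{C:ripple}.
\end{cor}

\begin{proof}
Only the necessity of Condition~\ref{C:ripple} remains to be shown. Let $f,u\in C_c(\OO)$. By reversibility, \eqref{E:TC} and the symmetry of $\lambda$,
\[
\EV_x[(K_+f_x(X_0))^2]=\EV_x[f_x(X_0)f_x(X_2)]\to\int f\,\kappa_+^2f\,\dd\mu=\int(\kappa_+f)^2\,\dd\mu.
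\]
Expanding the square gives $\EV_x[(K_+f_x(X_0)-u_x(X_0))^2]\to\int(\kappa_+f-u)^2\dd\mu$, which is arbitrarily small for suitable $u$. So Proposition~\ref{P:check}(a) applies.

For sets $A_j$ as in part (ii), $u_{x_j}$ eventually vanishes on $A_j$. The Cauchy--Schwarz inequality then yields $\EV_j[f(X_1/x_j);X_0\in A_j]\to0$. Take $f\ge0$ equal to one on $\{1\le\norm z\le r\}$ and let $r\to\infty$.
\end{proof}

\section{Tail chains without a kernel condition}\label{S:free}

A negligible perturbation can destroy the tail chain property. We now show that a negligible perturbation can always produce it.

\begin{thm}\label{T:free}
Every stationary Markov chain that satisfies Condition~\ref{C:pair} has a negligible perturbation that satisfies Condition~\ref{C:ripple}, and hence \eqref{E:TC} for all $s,t\ge0$.
\end{thm}

\begin{proof}
\emph{Construction.} Choose $\ell(x)\in(0,1]$ tending to zero so slowly that
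\begin{equation}\label{E:ell}
\Pr_x(\norm{X_0}>\ell(x)x,\ \norm{X_1}>x)\to\lambda(y\ne0,\norm z>1).
\end{equation}
For each $m\ge1$, partition the unit sphere into finitely many sets $\Gamma$ of diameter at most $1/m$ that are continuity sets for the law of $M_0$. The sets $Q=\{1\le\norm y<2^{1/m},\ y/\norm y\in\Gamma\}$ are the \emph{sectors of level $m$}. Call $Q$ \emph{charged} if $\mu(Q)>0$, and let $2c_m$ be the smallest $\mu$-measure of a charged sector of level at most $m$.

Choose integer powers of two $R_1<R_2<\cdots$ such that $F(\norm y<R_1)>0$ and, for all $r\ge R_m$:
\begin{enumerate}[(1)]
\item for each charged $Q$ of level $m$, we have $\frac12\le F(rQ)/(\Fb(r)\mu(Q))\le2$, and $\law(X_1/r\mid X_0\in rQ)$ is within $1/m$ of $\lambda(Q\times\cdot)/\mu(Q)$ in the bounded Lipschitz metric;
\item the sum of $F(rQ)$ over the uncharged $Q$ of level $m$ is at most $1/m$ times the sum over the charged ones;
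\item $c_m\Fb(\ell(r)r)\ge m\Fb(r)$.
\end{enumerate}
This is possible by Condition~\ref{C:pair} and because $\Fb(\ell(r)r)/\Fb(r)\to\infty$.

The sets $rQ$, with $Q$ of level $m$ and $r\in2^{\ZZ/m}\cap[R_m,R_{m+1})$, $m\ge1$, partition $\{\norm y\ge R_1\}$. Those with $Q$ charged are the \emph{ordinary cells}. All the others, together with $\{\norm y<R_1\}$, form one further cell $C_0$. Let $S(u,\cdot)$ be $F$ conditioned on the cell containing $u$. Then $FS=F$. By (2), $F(C_0\cap\{\norm y>x\})=o(\Fb(x))$. An ordinary cell $rQ$ of level $m$ has diameter at most $3r/m$, so \eqref{E:small} holds outside $C_0$. Thus $S$ is negligible.

\emph{Part (i) for $X^S$.} Let $f\in C_c(\OO)$ be Lipschitz, let $u\in C_c(\OO)$, and let $\Lambda\subset\OO$ be compact. Consider the ordinary cells $C$ that meet $x\Lambda$. Their levels tend to infinity with $x$. By (1) and homogeneity, the constant value of $SK_+f_x$ on $C$ differs from the $\mu$-average of $\kappa_+f$ over $C/x$ by $o(1)$, uniformly in $C$. The oscillation of $u$ on $C/x$ is also uniformly $o(1)$. Moreover, $F(C)/\Fb(x)\le3\mu(C/x)$ for large $x$, by (1) and the uniform convergence theorem for regularly varying functions. As the contribution of $C_0$ vanishes,
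\[
\limsup_{x\to\infty}\EV_x\bigl[\,|SK_+f_x(U_0)-u(U_0/x)|;\ U_0\in x\Lambda\bigr]\le3\int|\kappa_+f-u|\,\dd\mu.
\]
Since $\kappa_+f\in L^1(\mu)$, the infimum over $u$ is zero. Proposition~\ref{P:check}(a) applies to $X^S$.

\emph{Part (ii) for $X^S$.} For sets $A_j$ as in that condition,
\[
\Pr_j(U_0\in A_j,\norm{U_1}>x_j)=\sum_CF(A_j\mid C)\,\Pr_j(X_0\in C,\norm{X_1}>x_j),
\]
and the last factors sum to one. Let $m$ be such that $R_m\le x_j<R_{m+1}$. An ordinary cell that meets $\{\norm y\le\ell(x_j)x_j\}$ has $F(C)\ge m\Fb(x_j)$, by (1) and (3). So $F(A_j\mid C)\to0$ uniformly over these cells and $C_0$. All other cells that meet $A_j$ lie in $\{\ell(x_j)x_j<\norm y\le2\delta_jx_j\}$. By \eqref{E:ell}, the upper limit of their total contribution is at most $\lambda(0<\norm y\le\delta,\norm z>1)$ for every $\delta>0$, and is therefore zero.
\end{proof}

\section{Examples}\label{S:ex}

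The first two examples go beyond \eqref{E:JS1} by way of Proposition~\ref{P:check}. The last two illustrate the role of the brackets in \eqref{E:product}.

\begin{ex}[Lipschitz recursions]
Suppose that in \eqref{E:rec} we have $\norm{\Phi(y,e)-\Phi(z,e)}\le L(e)(1+\norm{y-z})$, with $L$ finite and measurable. No limit of $\Phi$ and no moment of $L$ is assumed. For Lipschitz $f\in C_c(\OO)$ there is a constant $c_f$ with
\[
|K_+f_x(xy)-K_+f_x(xz)|\le c_f\,\EV\min\{1,L(\eps_1)(x^{-1}+\norm{y-z})\}.
\]
By the Arzel\`a--Ascoli argument, $K_+f_x(x\,\cdot)$ converges locally uniformly to a continuous function along subsequences. So Proposition~\ref{P:check}(a) applies. The third criterion in Proposition~\ref{P:check}(b) follows by comparing $\Phi(y,\eps_1)$ with $\Phi(0,\eps_1)$. A stationary solution therefore has the tail chain property if and only if it satisfies Condition~\ref{C:pair}.
\end{ex}

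\begin{ex}[Every back-and-forth tail chain occurs]
Under \eqref{E:JS1}, the kernel $\kappa_+$ has a version that is weakly continuous on $\OO$. Theorem~\ref{T:suff} imposes no restriction on the limit. Given any back-and-forth tail chain, define $\lambda$ by \eqref{E:dual}; the two lines are consistent by the adjoint relation. Restrict $\lambda$ to $\{\max(\norm y,\norm z)>1\}$, replace each coordinate of norm at most one by zero, and normalize. Both marginals are the same multiple of $\mu$ outside the unit ball, with the remaining mass at the origin. So this is the pair law of a stationary chain, and Condition~\ref{C:pair} holds with the given limit.

On a compact subset of $\OO$ and for large $x$, the rescaled law of $X_0$ equals $\mu$ and $K_+f_x(x\,\cdot)=\kappa_+f$. Hence Proposition~\ref{P:check}(a) applies. In Condition~\ref{C:ripple}(ii), the second term of the minimum is eventually at most $\lambda(0<\norm y\le\delta_j,\norm z>1)$, which tends to zero.
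\end{ex}

For the remaining examples, let $p(k,l)=c(k+l)^{-3}$ be a probability mass function on pairs of positive integers. Its marginal satisfies $p(k)\sim ck^{-2}/2$. For the reversible chain with this pair law, the ratio $l/k$ converges in law, given $k\to\infty$, to a variable $A$ with $\Pr(A>a)=(1+a)^{-2}$. By Proposition~\ref{P:check} and Theorem~\ref{T:suff}, this chain has the tail chain property with $\alpha=1$. Put
\[
w(k,l)=\1\{l>k\}-\sum_{l'>k}p(k,l')/p(k).
\]
Then $\sum_lp(k,l)w(k,l)=0$, and the subtracted term tends to $1/4$ as $k\to\infty$. Let $r_1,r_2,\dots$ be the Rademacher functions on $[0,1)$.

\begin{ex}[No finite horizon is enough]\label{Ex:lag}
Fix $n\ge1$ and $0<\theta<1/(n+1)$. Write $X_t=N_t+Z_t$, with integer part $N_t$ and fractional part $Z_t$. Let $(N_0,Z_0,N_1,Z_1)$ have density
\[
p(k,l)\Bigl\{1+\theta\Bigl(w(l,k)\,r_1(v)+\sum_{i=1}^{n-1}r_i(u)\,r_{i+1}(v)+r_n(u)\,w(k,l)\Bigr)\Bigr\}
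\]
at $(k,u,l,v)$. Both marginal densities equal $p(k)$, so this defines a stationary chain.

Expand the product of the transition densities and integrate out the fractional parts. By orthogonality of the $r_i$, a nonconstant term survives only if it consists of complete strings of one write, $n-1$ carries and one read. Such a string takes $n+1$ transitions. Hence $(N_0,\dots,N_n)$ has the same law as under the chain with pair law $p$, whereas $(N_0,\dots,N_{n+1})$ has density
\[
1+\theta^{n+1}w(N_1,N_0)\,w(N_n,N_{n+1})
\]
with respect to that chain. So \eqref{E:TC} holds whenever $s+t\le n$. It fails for $(s,t)=(0,n+1)$, since the limiting probability of $\{X_0>X_1,\ X_{n+1}>X_n\}$ is $1+9\theta^{n+1}/16$ times its tail chain value.

Now take $n=1$ and replace $r_1(u)$ by $r_2(u)$. No nonconstant term survives, and the chain has the tail chain property. But exchanging the first two binary digits of $Z_t$ before each transition is a negligible perturbation that restores the previous chain. So Condition~\ref{C:ripple} fails.
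\end{ex}

\begin{ex}[Carrying matters]
Identify $\RR^2$ with $\mathbb C$. Let $X_t=\mathrm i^{T_t}(N_t+Z_t)$, where $T_0$ is uniform modulo $4$ and $T_{t+1}=T_t+1$. Given $T_0=0,1,2,3$, let the density of $(N_0,Z_0,N_1,Z_1)$ be $p(k,l)$ times
\[
1+\tfrac12w(l,k)\,r_1(v),\qquad 1+\theta\,r_1(u)\,r_1(v),\qquad 1+\tfrac12r_1(u)\,w(k,l),\qquad 1,
\]
respectively, where $0\le\theta<1$. The chain is stationary and satisfies Condition~\ref{C:pair}. Condition~\ref{C:ripple}(ii) holds because $M_1\ne0$. The forward kernel oscillates with $r_1(Z_0)$ on the ray $T_0=2$, and the backward kernel does so on the ray $T_0=1$. So neither rescaled kernel converges, even in probability.

Let $\theta=0$. On a transition whose factor is $1$, the rescaled pair density and marginal density converge locally uniformly to positive continuous functions. Approximating the former by sums of products shows that a bracket vanishes there as soon as one of its entries is a ripple. The same holds for $[1,\xi]$ on the transition from ray $2$ to ray $3$, after integrating out $u$. Thus the first factor in \eqref{E:product} can be nonzero only on the transition from ray $0$ to ray $1$, and then the next factor is zero. Condition~\ref{C:ripple} holds, and so does the tail chain property.

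Let $\theta>0$. Given $T_0=0$, the vector $(N_0,\dots,N_3)$ has density $1+\frac\theta4w(N_1,N_0)\,w(N_2,N_3)$ with respect to the chain with pair law $p$. The tail chain property fails, as in Example~\ref{Ex:lag}. Yet the conditional laws of $N_1$ and of $N_{-1}$ given $X_0$ do not depend on $\theta$. Hence no condition on the weak asymptotics of the forward and backward kernels alone is equivalent to the statements of Corollary~\ref{C:main}.
\end{ex}

\begin{thebibliography}{99}

\bibitem[Barbie and Gupta(2014)]{BG}
Barbie, M. and Gupta, A. (2014). The topology of information on the space of probability measures over Polish spaces. \emph{J. Math. Econom.} 52, 98--111.

\bibitem[Basrak and Segers(2009)]{BS}
Basrak, B. and Segers, J. (2009). Regularly varying multivariate time series. \emph{Stochastic Process. Appl.} 119, 1055--1080.

\bibitem[Burke and Rosenblatt(1958)]{BR}
Burke, C. J. and Rosenblatt, M. (1958). A Markovian function of a Markov chain. \emph{Ann. Math. Statist.} 29, 1112--1122.

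\bibitem[Hult and Lindskog(2006)]{HL}
Hult, H. and Lindskog, F. (2006). Regular variation for measures on metric spaces. \emph{Publ. Inst. Math. (Beograd)} 80(94), 121--140.

\bibitem[Janssen and Segers(2014)]{JS}
Janssen, A. and Segers, J. (2014). Markov tail chains. \emph{J. Appl. Probab.} 51, 1133--1153. arXiv:1304.7637.

\bibitem[Lauritzen(2024)]{Lauritzen}
Lauritzen, S. (2024). Total variation convergence preserves conditional independence. arXiv:2401.06177.

\bibitem[Li et~al.(1998)]{LMT}
Li, X., Mikusi\'nski, P. and Taylor, M. D. (1998). Strong approximation of copulas. \emph{J. Math. Anal. Appl.} 225, 608--623.

\bibitem[Papastathopoulos et~al.(2017)]{PSTB}
Papastathopoulos, I., Strokorb, K., Tawn, J. A. and Butler, A. (2017). Extreme events of Markov chains. \emph{Adv. Appl. Probab.} 49, 134--161.

\bibitem[Perfekt(1994)]{Perfekt94}
Perfekt, R. (1994). Extremal behaviour of stationary Markov chains with applications. \emph{Ann. Appl. Probab.} 4, 529--548.

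\bibitem[Perfekt(1997)]{Perfekt97}
Perfekt, R. (1997). Extreme value theory for a class of Markov chains with values in $\RR^d$. \emph{Adv. Appl. Probab.} 29, 138--164.

\bibitem[Resnick and Zeber(2013)]{RZ}
Resnick, S. I. and Zeber, D. (2013). Asymptotics of Markov kernels and the tail chain. \emph{Adv. Appl. Probab.} 45, 186--213.

\bibitem[Rogers and Pitman(1981)]{RP}
Rogers, L. C. G. and Pitman, J. W. (1981). Markov functions. \emph{Ann. Probab.} 9, 573--582.

\bibitem[Segers(2020)]{Segers20}
Segers, J. (2020). One- versus multi-component regular variation and extremes of Markov trees. \emph{Adv. Appl. Probab.} 52, 855--878.

\bibitem[Siburg and Strothmann(2020)]{SS}
Siburg, K. F. and Strothmann, C. (2020). A Markov product for tail dependence functions. arXiv:2003.09636.

\bibitem[Smith(1992)]{Smith}
Smith, R. L. (1992). The extremal index for a Markov chain. \emph{J. Appl. Probab.} 29, 37--45.

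\bibitem[Tartar(1979)]{Tartar}
Tartar, L. (1979). Compensated compactness and applications to partial differential equations. In \emph{Nonlinear Analysis and Mechanics: Heriot-Watt Symposium}, Vol.~IV, Pitman, 136--212.

\end{thebibliography}
\end{document}
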